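\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=(\roman{thmlisti}),noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\init}{{\tt in}}
\newcommand{\mult}{{\tt mult}}
\newcommand{\bpd}{{\sf BPD}}
\newcommand{\hpd}{{\sf HPD}}
\newcommand{\chains}{{\sf Chains}}
\newcommand{\mat}{{\sf Mat}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\fl}{{\mathcal F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
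\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}
\pagestyle{plain}

\title{Bumpless pipe dreams index every diagonal degeneration of a matrix Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker, Pechenik, and Weigandt (2022) conjectured that, for every diagonal term order, bumpless pipe dreams count the components of the Gr\"obner degeneration of a matrix Schubert variety with multiplicity. Klein and Weigandt proved this for certain lexicographic orders. We prove the full conjecture over any field and refine the count to a bijection. After the degeneration is normalized, its special fiber is reduced and has one component for each bumpless pipe dream, which can be read off from the determinant.

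We extend the result to Richardson varieties and to all term orders that become diagonal after a permutation of the rows. The components are then indexed by Bruhat chains. In particular, the hybrid pipe dreams of Knutson and Udell (2023) index Gr\"obner degenerations of matrix Schubert varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $B_-$ and $B_+$ for the groups of invertible lower and upper triangular $n\times n$ matrices. The \mydef{flag variety} $\fl=B_-\backslash\GL_n$ is paved by orbits of $B_+$, one for each permutation $w\in S_n$, whose closures are the Schubert varieties. Fulton \cite{Ful92} gave each of these an affine model, the \mydef{matrix Schubert variety} $X_w=\overline{B_-wB_+}$ in the space of all $n\times n$ matrices. Its torus-equivariant class is the double Schubert polynomial $\mathfrak S_w(\mathbf x,\mathbf y)$. A term order degenerates $X_w$ to a scheme supported on a union of coordinate subspaces without changing this class. Every term order therefore produces a positive formula for $\mathfrak S_w(\mathbf x,\mathbf y)$, and one would like to know which formula it is.

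For anti-diagonal term orders, Knutson and Miller \cite{KM05} showed that the degeneration is reduced and that the answer is the classical pipe dream formula. Diagonal orders are harder. Knutson, Miller, and Yong \cite{KMY09} treated vexillary permutations, which are exactly those for which the defining minors are a diagonal Gr\"obner basis. For general $w$, a diagonal initial ideal may have multiple components and embedded primes, and it may change with the choice of diagonal order \cite[Section~7]{KW}.

Hamaker, Pechenik, and Weigandt \cite[Conjecture~1.2]{HPW22} predicted that the components and their multiplicities are nevertheless the same for all diagonal orders, and that they are given by the \emph{bumpless pipe dreams} of Lam, Lee, and Shimozono \cite{LLS21}. They proved this for banner permutations by finding a Gr\"obner basis, and Klein \cite{Kle23} extended that basis to a larger pattern avoidance class. Klein and Weigandt \cite[Theorem~5.7]{KW} then established the predicted multiplicities for every $w$, for a family of lexicographic orders that includes some diagonal ones. Their argument degenerates one variable at a time, beginning in the southeast. It does not apply to other diagonal orders, such as the lexicographic order with $z_{1,1}>z_{1,2}>\cdots>z_{n,n}$.

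We prove the conjecture in full. Distinct bumpless pipe dreams can have the same blank tiles, so the conjecture is by itself only an equality of numbers. We also attach a geometric object to each individual bumpless pipe dream. In the statement, $D(\cB)$ is the set of blank tiles of $\cB$ and $A(\cB)$ is its alternating sign matrix.

\begin{MainThm}
Fix $w\in S_n$, any field, and any diagonal term order.
\begin{thmlist}
\item The irreducible components of the Gr\"obner degeneration of $X_w$ are the subspaces $\{z_{i,j}=0 \text{ for } (i,j)\in D(\cB)\}$, where $\cB$ is a bumpless pipe dream of $w$. The multiplicity of each is the number of bumpless pipe dreams of $w$ that give rise to it.
\item The normalization of the total space of the degeneration has a reduced special fiber. This fiber has one irreducible component $Y_\cB$ for each bumpless pipe dream $\cB$ of $w$, and $Y_\cB$ maps isomorphically onto the corresponding subspace.
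\item The component $Y_\cB$ determines $\cB$. Along it, the determinant is asymptotic to $\sgn(w)\prod z_{i,j}^{A(\cB)_{i,j}}$.
\end{thmlist}
\end{MainThm}

Theorem~\ref{thm:main} is the precise version. The hypothesis cannot be weakened: a term order that gives these components for all permutations of all sizes is diagonal (Proposition~\ref{prop:converse}). Part (i) extends to arbitrary unions of matrix Schubert varieties, without the equidimensionality assumed in \cite{KW} (Corollary~\ref{cor:unions}).

We then enlarge the class of term orders. Theorem~\ref{thm:chains} proves the analogues of (i) and (ii) for every term order that becomes diagonal after some permutation of the rows, and for Richardson varieties as well as Schubert varieties. The components are indexed by the Bruhat chains of Bergeron--Sottile \cite{BS02}, Lenart--Sottile \cite{LS03}, and Yu \cite{Yu24}. For special row permutations, these chains encode the hybrid pipe dreams of Knutson and Udell \cite{KU23} (Corollary~\ref{cor:hybrid}). Huang and Larson \cite[Section~1.1]{HL24} record Knutson's conjecture that hybrid pipe dreams have a Gr\"obner interpretation, and they raise the possibility that Bruhat chains have none. Our results give both models such an interpretation. Once rows and columns are both permuted, the components can depend on the choice of diagonal order (Example~\ref{ex:both}).

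We never compute a Gr\"obner basis. For each combinatorial object, we write down a point of $X_w$ with Laurent series entries that converges to a generic point of the desired subspace. We check that these points define different valuations, and a degree count shows that none is missing. For a bumpless pipe dream, the point is a sum of rank one matrices, one for each pipe.

Several ingredients have precedents. Degenerating a determinantal variety by viewing it as a join of rank one varieties is the approach of Sturmfels and Sullivant \cite{SS06}. Normalizing a family to obtain a reduced limit is the idea behind the branchvarieties of Alexeev and Knutson \cite{AK10}. The Laurent monomials in (iii) appear in the work of Robbins and Rumsey on determinants \cite{RR86}. Lemma~\ref{lem:glue} is an iterated, pointwise form of the degeneration of the diagonal of a Richardson variety in \cite{BL03}. Finally, Knutson and Zinn-Justin \cite{KZJ24,KZJ25} have a different way of separating bumpless and hybrid pipe dreams geometrically. They replace $X_w$ by a lower-upper variety, which projects onto it, and degenerate that variety to a union of quadratic complete intersections.

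\section{Background and preliminaries}

We work over an arbitrary field $\kappa$. Let $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. Let $Z=(z_{i,j})$ be an $n\times n$ matrix of variables, $R=\kappa[Z]$, and $\mat=\spec(R)$. Elements of $[n]\times[n]$ are \mydef{cells}, drawn in matrix coordinates. For a set $D$ of cells, put $I_D=(z_c:c\in D)$. For an integer matrix $A$, put $z^A=\prod_c z_c^{A_c}$. If $P$ is a minimal prime of an ideal $J$, then $\mult_P(R/J)$ denotes the length of $(R/J)_P$.

\subsection{Matrix Schubert varieties}

We identify $w\in S_n$ with the matrix having $1$'s in the cells $(i,w(i))$ and $0$'s elsewhere. We write $\ell(w)$ for its length, $\leq$ for Bruhat order, and $w_0$ for the longest permutation. The variety $X_w$ consists of the matrices whose northwest $i\times j$ submatrix has rank at most that of $w$, for all $i$ and $j$. The minors expressing these conditions generate a prime ideal $I_w$ of height $\ell(w)$ \cite[Proposition~3.3]{Ful92}. By \cite[Theorem~A]{KM05}, the degree of $X_w$ is $\mathfrak S_w(1,\ldots,1)$, where $\mathfrak S_w(\mathbf x)$ is the single Schubert polynomial.

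\subsection{Bumpless pipe dreams}

There are six tiles: blank, horizontal, vertical, crossing, the \mydef{downward elbow} joining the bottom and right edges, and the \mydef{upward elbow} joining the left and top edges. A \mydef{bumpless pipe dream} (BPD) fills the $n\times n$ grid with these tiles so as to form $n$ pipes, each running from the bottom of the grid to its right side, no two of which cross twice. It belongs to $\bpd(w)$ if, for every $a$, the pipe that ends in row $a$ begins in column $w(a)$. We call this \mydef{pipe $a$}. The \mydef{diagram} $D(\cB)$ is the set of blank cells of $\cB$.

By \cite[Theorem~5.13]{LLS21}, we have $\mathfrak S_w(\mathbf x)=\sum_{\cB\in\bpd(w)}\prod_{(i,j)\in D(\cB)}x_i$. We need only the two consequences
\begin{equation}\label{eq:count}
\#\bpd(w)=\deg X_w \qquad\text{and}\qquad \#D(\cB)=\ell(w)\ \text{ for all }\cB\in\bpd(w).
\end{equation}

The \mydef{alternating sign matrix} $A(\cB)$ has entry $1$ at each downward elbow, $-1$ at each upward elbow, and $0$ elsewhere (see \cite{Wei21}). It determines $\cB$. Indeed, a pipe meets the right edge of $(i,j)$ exactly when $\sum_{j'\leq j}A(\cB)_{i,j'}=1$, and a pipe meets the bottom edge exactly when $\sum_{i'\leq i}A(\cB)_{i',j}=1$.

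\subsection{Term orders and Gr\"obner degenerations}\label{subsect:orders}

A term order on $R$ is \mydef{diagonal} if it selects the main diagonal term of every minor of $Z$, and \mydef{anti-diagonal} if it always selects the anti-diagonal term.

A weight $\omega\in\ZZ^{n\times n}$ \mydef{represents} a term order $\sigma$ for an ideal $J$ if $\init_\omega(J)=\init_\sigma(J)$ and, in every $2\times2$ minor of $Z$, the $\sigma$-leading term has strictly larger weight than the other term. Given $\sigma$ and finitely many ideals, one weight represents $\sigma$ for all of them \cite[Proposition~15.16 and Exercise~15.12]{Eis95}. If $\sigma$ is diagonal, then
\begin{equation}\label{eq:monge}
\omega_{i,j}+\omega_{i',j'}>\omega_{i,j'}+\omega_{i',j}\qquad\text{whenever } i<i' \text{ and } j<j'.
\end{equation}

Let $\cA_J$ be the $\kappa$-subalgebra of $(R/J)[t,t^{-1}]$ generated by $t$ and the elements $t^{\omega_c}z_c$. Then $\spec(\cA_J)$ is the \mydef{total space} of the Gr\"obner degeneration. By \cite[Theorem~15.17]{Eis95},
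\[
\cA_J[t^{-1}]=(R/J)[t,t^{-1}]\qquad\text{and}\qquad \cA_J/t\cA_J\cong R/\init_\sigma(J),
\]
where the isomorphism takes the class of $t^{\omega_c}z_c$ to the class of $z_c$.

\section{Arcs and normalized degenerations}\label{sect:arcs}

This section gives the criterion used for both of our theorems. Fix a homogeneous prime ideal $I\subset R$ of height $h$, a term order $\sigma$, and a weight $\omega$ that represents $\sigma$ for $I$. Let $X=\spec(R/I)$. The ring $\cA=\cA_I$ is a domain of dimension $n^2-h+1$ with fraction field $\kappa(X)(t)$. Its normalization $\overline\cA$ is a finite $\cA$-module. We call $\spec(\overline\cA/t\overline\cA)$ the \mydef{normalized limit} of $X$. It has a finite map to $\spec(R/\init_\sigma(I))$.

\begin{defn}\label{def:index}
Let $\mathcal S$ be a finite set, each element $s$ of which is assigned a set of cells $D(s)$. We say that $\mathcal S$ \mydef{indexes} the degeneration of $X$ if both of the following hold.
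\begin{thmlist}
\item The minimal primes of $\init_\sigma(I)$ are the ideals $I_{D(s)}$, and for each such prime $I_D$,
\[\mult_{I_D}(R/\init_\sigma(I))=\#\{s\in\mathcal S:D(s)=D\}.\]
\item The normalized limit is reduced, and there is a bijection $s\mapsto Y_s$ from $\mathcal S$ to its irreducible components such that $Y_s$ maps isomorphically onto $\spec(R/I_{D(s)})$.
\end{thmlist}
\end{defn}

For a field $\KK\supseteq\kappa$, let $\ord$ be the order of vanishing at $t=0$ on $\KK((t))$.

\begin{defn}
Let $D$ be a set of $h$ cells. An \mydef{arc} in $X$ with diagram $D$ is a matrix $M\in X(\KK((t)))$, for some field $\KK\supseteq\kappa$, such that
\begin{enumerate}
\item each $t^{\omega_c}M_c$ lies in $\KK[[t]]$,
\item its constant term is $0$ for $c\in D$, and
\item the constant terms for $c\notin D$ are algebraically independent over $\kappa$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:generic}
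Let $M$ be an arc with diagram $D$. The substitution $Z\mapsto M$, $t\mapsto t$ defines an embedding $\phi\colon\kappa(X)(t)\to\KK((t))$. The discrete valuation $\nu_M=\ord\circ\,\phi$ is nonnegative on $\cA$. Its center on $\cA$ is a height one prime containing $t$, whose image in $R/\init_\sigma(I)$ is $I_D/\init_\sigma(I)$.
\end{lemma}

\begin{proof}
Since $M$ is a point of $X$, the substitution is defined on $(R/I)[t,t^{-1}]$. By (1), it restricts to a map $\phi\colon\cA\to\KK[[t]]$. Let $\mathfrak p=\phi^{-1}(t\KK[[t]])$, which contains $t$. By (2) and (3), the composite $R\to\cA/t\cA\to\KK$ has kernel $I_D$. Hence $\cA/\mathfrak p\cong R/I_D$ has dimension $n^2-h$, and so $\mathfrak p$ has height one. The prime $\ker\phi$ is contained in $\mathfrak p$ and does not contain $t$. It is therefore zero, and $\phi$ extends to the fraction field.
\end{proof}

\begin{proposition}\label{prop:criterion}
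Suppose that $\#\mathcal S=\deg X$ and that, for each $s\in\mathcal S$, there is an arc $M_s$ in $X$ with diagram $D(s)$. If the valuations $\nu_{M_s}$ are pairwise distinct, then $\mathcal S$ indexes the degeneration of $X$, and $\nu_{M_s}$ is the order of vanishing along $Y_s$.
\end{proposition}

\begin{proof}
Since $\cA\subseteq\overline\cA$ is a finite extension of affine domains, contraction of primes preserves height. The valuation ring of $\nu_{M_s}$ contains $\cA$, hence also $\overline\cA$. By Lemma~\ref{lem:generic}, the center $\mathfrak q_s$ of $\nu_{M_s}$ on $\overline\cA$ has height one and contains $t$. Thus $\overline\cA_{\mathfrak q_s}$ is a discrete valuation ring dominated by the valuation ring of $\nu_{M_s}$, and the two are equal. As $\nu_{M_s}(t)=1$, we have $\nu_{M_s}=\ord_{\mathfrak q_s}$. In particular, the primes $\mathfrak q_s$ are distinct.

Each minimal prime $\mathfrak p$ of $t\cA$ has height one. By \cite[Example~1.2.3]{Ful98},
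\begin{equation}\label{eq:length}
\length(\cA_{\mathfrak p}/t\cA_{\mathfrak p})=\sum_{\mathfrak q}\ord_{\mathfrak q}(t)\,[\kappa(\mathfrak q):\kappa(\mathfrak p)],
\end{equation}
where $\mathfrak q$ ranges over the primes of $\overline\cA$ lying over $\mathfrak p$, and $\kappa(\cdot)$ denotes the residue field. Sum \eqref{eq:length} over all $\mathfrak p$. The components of $\spec(R/\init_\sigma(I))$ are linear spaces of codimension $h$, so the left side sums to $\deg X=\#\mathcal S$. On the right there is one positive integer for each minimal prime of $t\overline\cA$, and the $\mathfrak q_s$ already account for $\#\mathcal S$ of these.

It follows that the $\mathfrak q_s$ are all the minimal primes of $t\overline\cA$ and that every summand in \eqref{eq:length} equals $1$. With Lemma~\ref{lem:generic}, this gives Definition~\ref{def:index}(i).

It also follows that $\overline\cA/t\overline\cA$ is generically reduced. A principal ideal in a normal Noetherian domain has no embedded primes, so this ring is reduced. Finally, $\overline\cA/\mathfrak q_s$ is a finite birational extension of the polynomial ring $R/I_{D(s)}$, and so equals it.
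\end{proof}

\section{Bumpless pipe dreams and rank one matrices}\label{sect:rankone}

We now construct an arc in $X_w$ from a BPD. Fix $\cB\in\bpd(w)$ and a weight $\omega$ that represents a diagonal term order for $I_w$.

Let $P_a$ be the set of cells visited by pipe $a$. It is a path of north and east steps from $(n,w(a))$ to $(a,n)$. Take an indeterminate $\xi^{(a)}_c$ for each $a\in[n]$ and $c\in P_a$, and let $\KK$ be the field that these generate over $\kappa$.

\begin{lemma}\label{lem:pipe}
For each $a$, there are a column vector $p$ with support $[a,n]$ and a row vector $q$ with support $[w(a),n]$, both over $\KK((t))$, such that the matrix $M^{(a)}=pq$ has the following properties.
\begin{thmlist}
\item If $c\in P_a$, then $M^{(a)}_c=\xi_c^{(a)}t^{-\omega_c}$.
\item If $c\notin P_a$, then $\ord M^{(a)}_c>-\omega_c$.
\item $M^{(a)}_{a,w(a)}=\prod_{c\in P_a}\big(M^{(a)}_c\big)^{A(\cB)_c}$.
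\end{thmlist}
\end{lemma}

\begin{proof}
Set $p_n=1$. Each step of $P_a$ enters a new row or a new column. We may therefore solve the equations $p_iq_j=\xi^{(a)}_{i,j}t^{-\omega_{i,j}}$ one after another along the path. This gives nonzero values $p_i$ for $i\geq a$ and $q_j$ for $j\geq w(a)$. Set the other entries to zero. Then (i) holds.

Statement (ii) is trivial outside the rectangle $[a,n]\times[w(a),n]$. Inside it, put
\[\delta_{i,j}=\ord p_i+\ord q_j+\omega_{i,j},\]
which vanishes on $P_a$. For $w(a)\leq j<n$, let $r_j$ be the row in which $P_a$ steps from column $j$ to column $j+1$. The difference $\delta_{i,j+1}-\delta_{i,j}$ is zero for $i=r_j$, and by \eqref{eq:monge} it is strictly increasing in $i$.

Now fix a row $i\geq a$. The path meets it in an interval of columns $[j_0,j_1]$. If $j<j_0$, then $r_j>i$, and so $\delta_{i,j}>\delta_{i,j+1}$. If $j\geq j_1$, then $r_j<i$, and so $\delta_{i,j+1}>\delta_{i,j}$. Thus $\delta_{i,j}$ strictly increases as $j$ moves away from $[j_0,j_1]$ in either direction. This proves (ii).

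The pipe enters the grid heading north and leaves it heading east. Its elbows are therefore alternately downward and upward, beginning and ending with a downward one. They occupy cells
\[(i_1,k_1),\ (i_1,k_2),\ (i_2,k_2),\ \ldots,\ (i_m,k_m)\]
with $k_1=w(a)$ and $i_m=a$. The product in (iii) telescopes to $p_{i_m}q_{k_1}=p_aq_{w(a)}$.
\end{proof}

\begin{proposition}\label{prop:bpdarc}
The matrix $M_\cB=M^{(1)}+\cdots+M^{(n)}$ is an arc in $X_w$ with diagram $D(\cB)$. Write $\nu_\cB$ for its valuation. Among the integer matrices $A$ that vanish on $D(\cB)$, the matrix $A=A(\cB)$ is the only one for which
\begin{equation}\label{eq:det}
\nu_\cB\left(\frac{\det Z}{z^A}-\sgn(w)\right)>0.
\end{equation}
\end{proposition}

\begin{proof}
Write $M^{(a)}=p^{(a)}q^{(a)}$ as in Lemma~\ref{lem:pipe}. Let $b_-$ be the matrix with $p^{(a)}$ in column $a$, and let $b_+$ be the matrix with $q^{(a)}$ in row $w(a)$. These are invertible lower and upper triangular matrices, respectively, and $M_\cB=b_-wb_+$. Hence $M_\cB$ is a point of $X_w$.

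By Lemma~\ref{lem:pipe}(i) and (ii), each $t^{\omega_c}(M_\cB)_c$ is a power series with constant term
\[\xi_c=\sum_{a\,:\,c\in P_a}\xi_c^{(a)}.\]
This is zero if $c$ is blank. The remaining $\xi_c$ are sums over disjoint nonempty sets of indeterminates, and so they are algebraically independent. Since $\#D(\cB)=\ell(w)$ by \eqref{eq:count}, $M_\cB$ is an arc with diagram $D(\cB)$.

An elbow tile lies on only one pipe. Thus Lemma~\ref{lem:pipe}(iii) gives
\[
\det M_\cB=\sgn(w)\prod_a M^{(a)}_{a,w(a)}=\sgn(w)\prod_{c\notin D(\cB)}\big(\xi_ct^{-\omega_c}\big)^{A(\cB)_c}.
\]
If $A$ vanishes on $D(\cB)$, then the value of $\det Z/z^A$ at $M_\cB$ is
\[
\sgn(w)\,(1+O(t))\prod_{c\notin D(\cB)}\big(\xi_ct^{-\omega_c}\big)^{A(\cB)_c-A_c}.
\]
By algebraic independence, this equals $\sgn(w)+O(t)$ if and only if $A=A(\cB)$.
\end{proof}

\begin{example}
Let $w=132$, and let $\cB$ be the BPD with $D(\cB)=\{(1,1)\}$. Pipe $1$ visits $(3,1)$, $(2,1)$, $(2,2)$, $(1,2)$, and $(1,3)$, while pipes $2$ and $3$ cross at $(3,3)$. Write $m_{ij}$ for the entries prescribed by Lemma~\ref{lem:pipe}(i), with $m_{33}$ and $m'_{33}$ at the crossing. Then
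\[
M_\cB=\begin{pmatrix}
\frac{m_{12}m_{21}}{m_{22}}&m_{12}&m_{13}\\[3pt]
m_{21}&m_{22}&\frac{m_{13}m_{22}}{m_{12}}\\[3pt]
m_{31}&\frac{m_{22}m_{31}}{m_{21}}&\frac{m_{13}m_{22}m_{31}}{m_{12}m_{21}}
\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&0&m_{23}\\0&0&m_{33}\end{pmatrix}
+\begin{pmatrix}0&0&0\\0&0&0\\0&m_{32}&m'_{33}\end{pmatrix}.
\]
After each entry is multiplied by its $t^{\omega_{i,j}}$, all four fractions tend to $0$. The determinant is $-m_{12}m_{21}m_{22}^{-1}m_{23}m_{32}$.
\end{example}

\section{The main result}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Fix $w\in S_n$, a diagonal term order $\sigma$, and any weight that represents $\sigma$ for $I_w$. Then $\bpd(w)$ indexes the degeneration of $X_w$ in the sense of Definition~\ref{def:index}. In particular, the minimal primes of $\init_\sigma(I_w)$ are the ideals $I_{D(\cB)}$, and for each such prime $I_D$,
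\[
\mult_{I_D}(R/\init_\sigma(I_w))=\#\{\cB\in\bpd(w):D(\cB)=D\}.
\]
Moreover, $A(\cB)$ is the unique integer matrix $A$ vanishing on $D(\cB)$ for which the rational function $\det Z/z^A$ restricts to the constant $\sgn(w)$ on $Y_\cB$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bpdarc} and \eqref{eq:count}, we have $\deg X_w$ arcs $M_\cB$. Suppose that $\nu_\cB=\nu_{\cB'}$. Then $D(\cB)=D(\cB')$ by Lemma~\ref{lem:generic}. The uniqueness in Proposition~\ref{prop:bpdarc} now gives $A(\cB)=A(\cB')$, and so $\cB=\cB'$. Hence Proposition~\ref{prop:criterion} applies. It identifies $\nu_\cB$ with the order of vanishing along $Y_\cB$, so the last assertion restates \eqref{eq:det}.
\end{proof}

\begin{example}
Let $w=214365$. Klein and Weigandt exhibit two different diagonal initial ideals of $I_w$, each of multiplicity two at $(z_{11},z_{12},z_{21})$ \cite[Section~7]{KW}. For every diagonal order, the normalized limit has two components over this subspace. The determinant is asymptotic to
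\[
-\frac{z_{13}z_{22}z_{31}z_{34}z_{42}z_{45}z_{53}z_{56}z_{65}}{z_{32}z_{43}z_{55}}
\]
along one of them, and to the transposed monomial along the other.
\end{example}

Theorem~\ref{thm:main} has a converse.

\begin{proposition}\label{prop:converse}
Let $\sigma$ be a term order on $\kappa[z_{i,j}:i,j\geq1]$. Suppose that, for every $n$ and every $w\in S_n$, the minimal primes of $\init_\sigma(I_w)$ are the $I_{D(\cB)}$ with $\cB\in\bpd(w)$. Then $\sigma$ is diagonal.
\end{proposition}

\begin{proof}
Fix $i<a$ and $j<b$. Let $w\in S_{a+b-1}$ have one-line notation $1,b+1,\ldots,a+b-1,2,\ldots,b$. Then $I_w$ contains $z_{i,j}z_{a,b}-z_{i,b}z_{a,j}$. There is a BPD of $w$ in which pipe $1$ turns at $(a,1)$, $(a,b)$, and $(1,b)$, and every other pipe turns once. Its diagram is $D=[a-1]\times[b-1]$. Since $z_{i,b}z_{a,j}\notin I_D$, the leading term of this minor must be $z_{i,j}z_{a,b}$.

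So all $2\times2$ minors have diagonal leading terms. In a larger minor, any term other than the diagonal one has two factors in anti-diagonal position, and exchanging their columns gives a larger term.
\end{proof}

\subsection{Applications to unions of matrix Schubert varieties}

The next statement allows components of different dimensions and multiplicities. In particular, it covers all alternating sign matrix varieties, which are unions of matrix Schubert varieties \cite[Lemma~2.6]{KW}. It extends \cite[Corollaries~5.9 and~5.11]{KW}.

\begin{corollary}\label{cor:unions}
Let $J$ be a homogeneous ideal whose minimal primes are $I_{w_1},\ldots,I_{w_r}$, and put $m_i=\mult_{I_{w_i}}(R/J)$. Let $\sigma$ be any diagonal term order. The minimal primes of $\init_\sigma(J)$ are the ideals $I_D$ for which $D$ is inclusion-minimal among the diagrams of elements of $\bigcup_i\bpd(w_i)$. For such $D$,
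\[
\mult_{I_D}(R/\init_\sigma(J))=\sum_{i=1}^r m_i\cdot\#\{\cB\in\bpd(w_i):D(\cB)=D\}.
\]
If one diagonal initial ideal of $J$ is radical, then all diagonal initial ideals of $J$ are equal.
\end{corollary}

\begin{proof}
Choose a weight that represents $\sigma$ for $J$ and for all the $I_{w_i}$. Since $t$ is a nonzerodivisor on $\cA_J$, the minimal primes of $\cA_J$ and their multiplicities can be found after inverting $t$. They are the kernels of the surjections $\cA_J\to\cA_{I_{w_i}}$, with multiplicities $m_i$. Setting $t=0$ shows that $V(\init_\sigma(J))=\bigcup_iV(\init_\sigma(I_{w_i}))$, so Theorem~\ref{thm:main} gives the minimal primes.

The localization of $\cA_J$ at a minimal prime of $t\cA_J$ has dimension one. The associativity formula \cite[Lemma~A.2.7]{Ful98}, applied to $t$ in this ring, reads
\[
\length\,(R/\init_\sigma(J))_{I_D}=\sum_i m_i\cdot\length\,(R/\init_\sigma(I_{w_i}))_{I_D}.
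\]
Theorem~\ref{thm:main} evaluates the right side.

Finally, suppose that $\init_\sigma(J)$ is radical and that $\sigma'$ is also diagonal. Then $\init_{\sigma'}(J)\subseteq\sqrt{\init_{\sigma'}(J)}=\init_\sigma(J)$. The two initial ideals have the same Hilbert function, so they are equal.
\end{proof}

\section{Extension to Bruhat chains and hybrid pipe dreams}\label{sect:chains}

Fix $\gamma\in S_n$. We say that a term order has \mydef{type $\gamma$} if it is anti-diagonal for the matrix whose rows, from top to bottom, are rows $\gamma(1),\ldots,\gamma(n)$ of $Z$. Anti-diagonal orders have the identity as their type, and diagonal orders have type $w_0$. If $\omega$ represents an order of type $\gamma$, then
\begin{equation}\label{eq:type}
\omega_{\gamma(s),j}-\omega_{\gamma(s'),j}\ \text{ is strictly increasing in $j$ whenever } s<s'.
\end{equation}

\subsection{Richardson varieties and Bruhat chains}

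A point of $\fl$ is a flag $F=(F_k)$, where $F_k$ is the span of the first $k$ rows of a representing matrix. Let $T$ be the diagonal torus, and let $e_u\in\fl$ be the $T$-fixed flag represented by $u\in S_n$. Put $\Omega_u=e_uB_+$ and $\Omega^v=e_vB_-$. These are also orbits of the unitriangular subgroups $N_+\subset B_+$ and $N_-\subset B_-$, respectively.

For $u\leq v$, the \mydef{Richardson variety} is $\mathfrak X_u^v=\overline{\Omega_u}\cap\overline{\Omega^v}$. It is geometrically integral of dimension $\ell(v)-\ell(u)$, it contains $e_\rho$ whenever $u\leq\rho\leq v$, and $\Omega_u\cap\Omega^v$ is a dense open subset of it \cite{Ric92,BL03}. Let $X_u^v$ be the closure in $\mat$ of the preimage of $\mathfrak X_u^v$ in $\GL_n$. It is an integral cone of codimension $\binom n2-\ell(v)+\ell(u)$, and $X_w^{w_0}=X_w$.

For $k\in[n]$, write $u\xrightarrow{k}v$ if $v=u\,(a_1\ b_1)\cdots(a_r\ b_r)$ for some $r\geq0$, where $a_i\leq k<b_i$, the $b_i$ are distinct, and each successive transposition raises the length by one. Let $h_r$ be the complete homogeneous symmetric polynomial of degree $r$. Sottile's Pieri rule \cite[Theorem~1]{Sot96} states that, in the Chow ring of $\fl$,
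\begin{equation}\label{eq:pieri}
\mathfrak S_u\cdot\sum_{r\geq0}h_r(x_1,\ldots,x_k)=\sum_{v\,:\,u\xrightarrow{k}v}\mathfrak S_v.
\end{equation}
Here $\mathfrak S_u=[\overline{\Omega_u}]$ and $x_i=-c_1(\mathcal V_i/\mathcal V_{i-1})$, where $\mathcal V_k$ is the tautological bundle with fiber $F_k$. This ring and its Schubert basis do not depend on the field.

\begin{defn}
Let $\chains_\gamma(u,v)$ be the set of sequences $C=(u_0,\ldots,u_n)$ with
\[u=u_0\xrightarrow{\gamma(1)}u_1\xrightarrow{\gamma(2)}\cdots\xrightarrow{\gamma(n)}u_n=v.\]
The \mydef{diagram} of $C$ is
\[
D(C)=\{(\gamma(s),u_s(b)): s\in[n],\ b>\gamma(s),\ u_{s-1}(b)=u_s(b)\}.
\]
\end{defn}

A step with label $k$ that raises the length by $r$ changes exactly $r$ of the last $n-k$ entries. Hence $\#D(C)=\binom n2-\ell(v)+\ell(u)$, which is the codimension of $X_u^v$.

\begin{example}
Take $\gamma=2134$, $u=1243$, and $v=w_0$. The last step, with label $4$, is trivial. The three chains and their diagrams are
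\begin{align*}
&1243\xrightarrow{2}1423\xrightarrow{1}4312\xrightarrow{3}4321,&&\{(2,3)\},\\
&1243\xrightarrow{2}1432\xrightarrow{1}4312\xrightarrow{3}4321,&&\{(1,2)\},\\
&1243\xrightarrow{2}1432\xrightarrow{1}4321\xrightarrow{3}4321,&&\{(3,1)\}.
\end{align*}
The ideal $I_{1243}$ is generated by the northwest $3\times3$ minor. Its leading term under any order of type $\gamma$ is $z_{23}z_{12}z_{31}$.
\end{example}

\begin{lemma}\label{lem:degree}
The variety $X_u^v$ contains every matrix for which some flag $F\in\mathfrak X_u^v$ has row $k$ of the matrix in $F_k$ for all $k$. Its degree is $\#\chains_\gamma(u,v)$.
\end{lemma}

\begin{proof}
The pairs consisting of such a flag and such a matrix form the total space of the bundle $\mathcal V=\mathcal V_1\oplus\cdots\oplus\mathcal V_n$ over $\mathfrak X_u^v$. This space is irreducible. Its open subset of invertible matrices maps isomorphically onto the preimage of $\mathfrak X_u^v$ in $\GL_n$. This proves the first claim, and it shows that the bundle of lines $\mathbb P(\mathcal V)$ maps birationally onto the projectivization of $X_u^v$. By the definition of Segre classes \cite[Sections~3.1--3.2]{Ful98},
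\[
\deg X_u^v=\int_{\mathfrak X_u^v}c(\mathcal V)^{-1}
=\int_{\fl}[\overline{\Omega^v}]\cdot\mathfrak S_u\cdot\prod_{k=1}^n\sum_{r\geq0}h_r(x_1,\ldots,x_k).
\]
Pairing with $[\overline{\Omega^v}]$ extracts the coefficient of $\mathfrak S_v$. Now apply \eqref{eq:pieri} for $k=\gamma(1),\ldots,\gamma(n)$ in turn.
\end{proof}

\subsection{Arcs from Bruhat chains}

Let $\KK\supseteq\kappa$ be algebraically closed, and put $\cO=\KK[[t]]$. We first treat one step of a chain and then glue the steps together.

\begin{lemma}\label{lem:step}
Suppose that $u\xrightarrow{k}v$, and let
\[S=[n]\smallsetminus\{v(b):b>k,\ u(b)=v(b)\}.\]
For every $y\in\KK^n$ with support $S$, there is a flag $F\in(\Omega_u\cap\Omega^v)(\KK)$ with $y\in F_k$.
\end{lemma}

\begin{proof}
With the notation in the definition of $u\xrightarrow{k}v$, we have $S=u([k])\cup\{u(b_1),\ldots,u(b_r)\}$, so $\#S=k+r$. The $i$th transposition moves $u(b_i)$ into position $a_i\leq k$. Thus each $j\in S$ lies in $\rho([k])$ for some $\rho$ with $u\leq\rho\leq v$.

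The condition that the $j$th coordinate not vanish identically on $F_k$ is open, and it holds at $e_\rho\in\mathfrak X_u^v$. By irreducibility, some $F\in\Omega_u\cap\Omega^v$ satisfies it for all $j\in S$. A general vector $y'\in F_k$ then has support $S'\supseteq S$.

The total space of $\mathcal V_k$ over $\Omega_u\cap\Omega^v$ has dimension $k+r$ and is $T$-stable. Its image in $\KK^n$ contains the orbit $y'T$, which consists of all vectors with support $S'$. Hence $\#S'\leq k+r$. So $S'=S$, and $y$ lies in the image.
\end{proof}

For a flag $G$ over $\KK((t))$, let $\lim G$ be the flag over $\KK$ whose $k$th space is the reduction of $G_k\cap\cO^n$ modulo $t$. Congruences below are taken modulo $t$. If $g\in\GL_n(\cO)$ and $g\equiv1$, then $\lim(Gg)=\lim G$. Fix a weight $\omega$ satisfying \eqref{eq:type}, and put
\[\lambda_s=\operatorname{diag}\big(t^{\omega_{\gamma(s),1}},\ldots,t^{\omega_{\gamma(s),n}}\big).\]

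\begin{lemma}\label{lem:glue}
Let $F^{(s)}\in(\Omega_{u_{s-1}}\cap\Omega^{u_s})(\KK)$ for $s\in[n]$. There is a flag $G\in\Omega_{u_0}\cap\Omega^{u_n}$, defined over $\KK((t))$, such that $\lim(G\lambda_s)=F^{(s)}$ for all $s$.
\end{lemma}

\begin{proof}
For $s<m$, put $\mu_{s,m}=\lambda_m^{-1}\lambda_s$. By \eqref{eq:type}, the exponents of $t$ on its diagonal strictly increase. Hence
\begin{equation}\label{eq:contract}
\mu_{s,m}^{-1}\,g\,\mu_{s,m}\equiv1\ \text{ for } g\in N_+(\cO),\qquad
\mu_{s,m}\,g\,\mu_{s,m}^{-1}\equiv1\ \text{ for } g\in N_-(\cO).
\end{equation}
By induction on $m$, we construct flags $G^{(m)}\in\Omega_{u_0}$ such that
\[
G^{(m)}\lambda_m\in e_{u_m}N_-(\cO)\qquad\text{and}\qquad\lim(G^{(m)}\lambda_s)=F^{(s)}\ \text{ for } s\leq m.
\]
Then $G=G^{(n)}$ is as required. Begin with $G^{(1)}=F^{(1)}\lambda_1^{-1}$.

Let $m>1$ and $\rho=u_{m-1}$. Write $G^{(m-1)}\lambda_{m-1}=e_\rho g$ with $g\in N_-(\cO)$. Since $e_\rho$ is fixed by diagonal matrices,
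\[G^{(m-1)}\lambda_m=e_\rho g_-,\qquad\text{where } g_-=\mu_{m-1,m}\,g\,\mu_{m-1,m}^{-1}\equiv1.\]
Write also $F^{(m)}=e_\rho f$ with $f\in N_+(\KK)$. We have $g_-^{-1}f\equiv f$, so the southeast principal minors of $g_-^{-1}f$ are units of $\cO$. Gaussian elimination therefore gives a factorization
\[g_-^{-1}f=g_+b\qquad\text{with } g_+\in N_+(\cO)\text{ and } b\in B_-(\cO).\]
Such factorizations over $\KK$ are unique, and so $b\equiv1$. Define
\[G^{(m)}=G^{(m-1)}\lambda_m\,g_+\lambda_m^{-1}.\]

This flag lies in $\Omega_{u_0}$, because $\lambda_mg_+\lambda_m^{-1}$ is upper triangular. Next,
\[G^{(m)}\lambda_m=e_\rho g_-g_+=F^{(m)}b^{-1}.\]
The right side has limit $F^{(m)}$ and lies in $e_{u_m}B_-(\cO)=e_{u_m}N_-(\cO)$. Finally, for $s<m$,
\[G^{(m)}\lambda_s=G^{(m-1)}\lambda_s\cdot\mu_{s,m}^{-1}\,g_+\,\mu_{s,m},\]
which has limit $F^{(s)}$ by \eqref{eq:contract} and the inductive hypothesis.
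\end{proof}

\begin{theorem}\label{thm:chains}
Fix $u\leq v$ in $S_n$, a term order $\sigma$ of type $\gamma$, and any weight that represents $\sigma$ for the ideal of $X_u^v$. Then $\chains_\gamma(u,v)$ indexes the degeneration of $X_u^v$. In particular, the components of the degeneration and their multiplicities depend on $\sigma$ only through $\gamma$.
\end{theorem}

\begin{proof}
Take an indeterminate $\xi_c$ for each cell $c$, and let $\KK$ be an algebraic closure of the field that these generate over $\kappa$. Fix $C=(u_0,\ldots,u_n)\in\chains_\gamma(u,v)$. Let $y^{(s)}\in\KK^n$ have $j$th entry $0$ if $(\gamma(s),j)\in D(C)$, and $\xi_{\gamma(s),j}$ otherwise. By Lemma~\ref{lem:step}, there are flags $F^{(s)}\in\Omega_{u_{s-1}}\cap\Omega^{u_s}$ with $y^{(s)}\in F^{(s)}_{\gamma(s)}$. Let $G$ be the flag given by Lemma~\ref{lem:glue}.

Lift $y^{(s)}$ to a vector $\tilde y^{(s)}\in(G_{\gamma(s)}\lambda_s)\cap\cO^n$. Let $M_C$ be the matrix with $\tilde y^{(s)}\lambda_s^{-1}$ in row $\gamma(s)$. Row $k$ of $M_C$ lies in $G_k$, so $M_C$ is a point of $X_u^v$ by Lemma~\ref{lem:degree}. Multiplying each entry of row $\gamma(s)$ by its $t^{\omega_c}$ gives back $\tilde y^{(s)}$. Thus $M_C$ is an arc with diagram $D(C)$.

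We claim that $\nu_{M_C}$ determines $C$. The determinant is nonzero on $X_u^v$, so $M_C$ is invertible by Lemma~\ref{lem:generic}. It therefore represents the flag $G$. Fix $s$ and $k$, and consider the maximal minors of the first $k$ rows of $Z\lambda_s$. These are elements of $\kappa(X_u^v)(t)$ that do not depend on $C$. Their values at $M_C$ are the Pl\"ucker coordinates of $G_k\lambda_s$. Hence the minors on which $\nu_{M_C}$ is smallest correspond to the nonzero Pl\"ucker coordinates of $F^{(s)}_k$.

Since $F^{(s)}\in\Omega^{u_s}$, the space $F_k^{(s)}$ has a basis of vectors whose last nonzero entries lie in positions $u_s(1),\ldots,u_s(k)$. So $u_s([k])$ is the unique set of largest sum among those indexing nonzero Pl\"ucker coordinates. Letting $k$ and $s$ vary, we recover $C$.

By Lemma~\ref{lem:degree}, we have found $\deg X_u^v$ arcs with distinct valuations. Proposition~\ref{prop:criterion} completes the proof.
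\end{proof}

Taking $v=w_0$ and passing to equivariant classes \cite[Theorem~A]{KM05} gives, for every $\gamma$,
\[
\mathfrak S_w(\mathbf x,\mathbf y)=\sum_{C\in\chains_\gamma(w,w_0)}\ \prod_{(i,j)\in D(C)}(x_i-y_j).
\]
At $\mathbf y=\mathbf 0$, these are Yu's formulas \cite{Yu24}. See \cite[Section~5]{Sam24} for related formulas for double Schubert polynomials, obtained algebraically.

\subsection{Hybrid pipe dreams}

We recall the definition from \cite{KU23}. A word $\tau\in\{{\sf C},{\sf B}\}^n$ assigns a letter to each row of the $n\times n$ grid, from top to bottom.
\begin{itemize}
\item In a ${\sf C}$ row, a pipe enters from the left. The tiles are the BPD tiles other than the vertical one, together with the bump, which contains both elbows. Crossing and horizontal tiles are \mydef{weighty}.
\item In a ${\sf B}$ row, a pipe enters from the right. The tiles are the BPD tiles reflected top to bottom. Blank tiles are \mydef{weighty}.
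\end{itemize}
These $n$ pipes leave through the top of the grid. There are no other pipes, and no two pipes cross twice.

Reading downward, label the ${\sf C}$ rows $1,2,\ldots$ and the ${\sf B}$ rows $n,n-1,\ldots$. Let $\gamma_\tau(s)$ be the label of the $s$th row from the top. Pipe $i$ is the pipe that enters in the row labeled $i$. The tiling $\cH$ belongs to $\hpd_\tau(w)$ if each pipe $i$ leaves in column $w(i)$. Its \mydef{diagram} $D(\cH)$ consists of the pairs (row label, column) of its weighty tiles. Knutson and Udell prove that $\mathfrak S_w(\mathbf x)=\sum_{\cH\in\hpd_\tau(w)}\prod_{(i,j)\in D(\cH)}x_i$ (see also \cite{KZJ25}). Hence $\#\hpd_\tau(w)=\deg X_w$ and $\#D(\cH)=\ell(w)$.

A bijection between hybrid pipe dreams and Bruhat chains is due to Yu \cite{Yu24}. We include a proof because we need to keep track of entire diagrams.

\begin{lemma}\label{lem:hybrid}
There is a bijection $\hpd_\tau(w)\to\chains_{\gamma_\tau}(w,w_0)$ that preserves diagrams.
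\end{lemma}

\begin{proof}
Cut $\cH$ horizontally below its first $s$ rows, of which $p$ are ${\sf C}$ rows and $n-q$ are ${\sf B}$ rows. The pipes that meet the cut are $p+1,\ldots,q$. Let $f(i)$ be the column in which pipe $i$ does so. The two cases below show inductively that $f(i)\leq n-p$. Define $u_s$ to have one-line notation
\[n,\ n-1,\ \ldots,\ n-p+1,\ f(p+1),\ \ldots,\ f(q),\]
followed by the unused values in decreasing order. We call these last $n-q$ entries the \emph{tail}. Then $u_0=w$ and $u_n=w_0$.

Let the next row have label $k$, and let $f'$ record the columns of the pipes along its bottom edge. We claim that $u_{s+1}$ is obtained from $u_s$ by length-increasing transpositions $(a\ b)$ with $a\leq k<b$ and distinct $b$'s. We also claim that the untouched values in positions after $k$ are the columns of the weighty tiles in this row.

\smallskip
\noindent Case 1: The row is a ${\sf B}$ row, so $k=q$.

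The pipes that travel horizontally in this row occupy disjoint intervals of columns. Pipe $q$ occupies $[f(q),n]$, and any other such pipe $i$ occupies $[f(i),f'(i)]$. In the latter case $f'(i)<f(q)\leq n-p$, and no pipe meets the top edge in column $f'(i)$. So $f'(i)$ is a tail value.

For each of these pipes $i$, including $q$, exchange the entry in position $i$ with each tail value in its interval, in increasing order of value. Every exchange raises the entry in position $i$ and keeps the tail decreasing. A position $i<q$ ends up holding $f'(i)$, and position $q$ ends up holding a value larger than the whole tail. The result is $u_{s+1}$. The untouched tail values are the columns that lie in no interval and have no pipe on their top edge. These are the blank tiles.

\smallskip
\noindent Case 2: The row is a ${\sf C}$ row, so $k=p+1$.

Let $j_1<j_2<\cdots$ be the columns whose tiles are not weighty. Then $f(p+1)=j_1$. There are no vertical tiles, so a pipe with $f(i)=j_l$ and $l>1$ has $f'(i)=j_{l-1}$. All the other pipes pass straight through crossings. If $l>1$ and no pipe meets the top edge in column $j_l$, then none meets the left edge of that tile, and so $j_{l-1}=j_l-1$. The horizontal pipe in a weighty tile must turn upward in a later column, which is at most $n-p$. So all weighty columns are less than $n-p$, and $n-p=j_m$ for some $m$.

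Exchange the entry in position $p+1$ with the values $j_2,\ldots,j_m$ in turn. Every exchange raises that entry. The effect is to put $n-p$ in position $p+1$ and to replace $j_l$ by $j_{l-1}$ for $2\leq l\leq m$. Tail values drop by at most one and remain distinct, so the tail stays decreasing. The result is $u_{s+1}$, and $f'\leq n-p-1$. The untouched values in positions after $p+1$ are the weighty columns.

\smallskip
This proves the claims. Over all rows, we use $\binom n2-\#D(\cH)=\ell(w_0)-\ell(w)$ transpositions, so each raises the length by exactly one. Thus $(u_0,\ldots,u_n)$ lies in $\chains_{\gamma_\tau}(w,w_0)$ and has diagram $D(\cH)$. The chain records where each pipe meets each cut, so it determines $\cH$. By Lemma~\ref{lem:degree}, both sets have $\deg X_w$ elements, and the map is a bijection.
\end{proof}

\begin{corollary}\label{cor:hybrid}
For every $w\in S_n$, every $\tau\in\{{\sf C},{\sf B}\}^n$, and every term order of type $\gamma_\tau$, the set $\hpd_\tau(w)$ indexes the degeneration of $X_w$.
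\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:chains} with Lemma~\ref{lem:hybrid}.
\end{proof}

For $\tau={\sf C}^n$, this recovers the components and multiplicities found by Knutson and Miller \cite{KM05}. For $\tau={\sf B}^n$, it gives a second proof of parts (i) and (ii) of the Main Theorem, independent of Section~\ref{sect:rankone}.

\section{Further inquiry}

Transposition exchanges $X_w$ with $X_{w^{-1}}$. So Theorem~\ref{thm:chains} also describes the degenerations of $X_w$ for orders that become diagonal after a permutation of the columns. If both rows and columns are permuted, the two permutations no longer determine the components.

\begin{example}\label{ex:both}
We have
\[I_{2143}=(z_{11},\ z_{12}z_{23}z_{31}+z_{13}z_{21}z_{32}-z_{12}z_{21}z_{33}-z_{13}z_{22}z_{31}).\]
Form $Z'$ from $Z$ by exchanging the first two rows and the first two columns. List the entries of $Z'$ row by row, from left to right, so that the list begins with $z_{22}$. The lexicographic orders on this list and on its reverse are both diagonal for $Z'$. They give the initial ideals $(z_{11},z_{13}z_{22}z_{31})$ and $(z_{11},z_{12}z_{21}z_{33})$, which have no minimal prime in common.
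\end{example}

Arcs detect only minimal primes, so the questions on embedded primes in \cite[Section~7]{KW} are not settled here. The normalized limit has no embedded components, and we know its irreducible components. We have not determined how they are glued together.

\begin{problem}
Describe the intersections of the components $Y_\cB$. Is the normalized limit of $X_w$ the same scheme for all diagonal term orders? When is it Cohen--Macaulay?
\end{problem}

\begin{problem}
Characterize the pairs $(w,\gamma)$ for which the elements of $\chains_\gamma(w,w_0)$ have distinct diagrams. By Theorem~\ref{thm:chains}, these are the pairs for which the degenerations of $X_w$ of type $\gamma$ are generically reduced.
\end{problem}

\end{document}
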